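\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\N{\mathbb N}\def\E{\mathbb E}\def\PP{\mathbb P}
\def\F{\mathcal F}\def\X{\mathcal X}\def\Y{\mathcal Y}\def\A{\mathcal A}
\def\HH{\mathcal H}\def\tH{\widetilde{\mathcal H}}\def\one{\mathbf 1}

\title{Lacunary sets which are recurrent for all weakly mixing dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergelson, del Junco, Lema\'nczyk and Rosenblatt asked whether every lacunary set of integers is a non-recurrence set for some weakly mixing system. We show that the answer is negative: $\{2^k+k\}$ is recurrent for every weakly mixing system. The same is true of $\{q^k+P(k)\}$ for every $q\ge2$ and every non-constant integer polynomial $P$, and the indices $k$ at which one set of positive measure meets another have bounded gaps. Thus no fixed lower bound on the ratios $n_{k+1}/n_k$ guarantees non-recurrence for a weakly mixing system.
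\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the times at which a set of positive measure must return to itself in a weakly mixing system. A set $\{n_k\}$ of positive integers is \emph{recurrent} for a probability-preserving system $(X,\mathcal B,\mu,T)$ if every $A$ with $\mu(A)>0$ satisfies $\mu(A\cap T^{-n_k}A)>0$ for some $k$. Otherwise it is \emph{non-recurrent} for this system. Some sets, such as the odd integers, are non-recurrent for a rotation but recurrent for all weakly mixing systems, simply because they have positive density. The interest lies in very sparse sets.

A sequence is \emph{lacunary} if $\inf_k n_{k+1}/n_k>1$. By a theorem of Pollington \cite{P} and de Mathan \cite{dM}, every lacunary set is non-recurrent for some irrational rotation. Bergelson, del Junco, Lema\'nczyk and Rosenblatt \cite{BDLR} constructed weakly mixing non-recurrent systems when $\sum n_k/n_{k+1}<\infty$, and raised the following problem.

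\begin{question}[\cite{BDLR}; see also {\cite[Question 1.3]{Gr}}]\label{q}
Is every lacunary set non-recurrent for some weakly mixing system?
\end{question}

The known results point towards a positive answer. Using linear dynamical systems, Grivaux \cite{Gr} obtained one when $n_{k+1}/n_k\to\infty$, and for all translates of sequences with $n_k\mid n_{k+1}$. Recently Liu \cite{L} proved that even the non-lacunary set $\{2^m3^n\}$, and every finitely generated multiplicative semigroup, is non-recurrent for a weakly mixing Gaussian system. Our main result is that the answer is nevertheless negative.

\begin{theorem}\label{th1}
The set $\{2^k+k\}$ is recurrent for every weakly mixing system. More generally, let $n_k=q^k+P(k)$, where $q\ge2$ is an integer and $P\in\Z[x]$ is not constant. If $T$ is weakly mixing and $\mu(A)\mu(B)>0$, there is $\eta>0$ such that
$\{k\,;\,\mu(A\cap T^{-n_k}B)>\eta\}$
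has bounded gaps.
\end{theorem}

We deduce this from a criterion in which growth plays no role. Say that $T$ is \emph{mixing in density along} $(r_k)$ if for all measurable $C,C'$ and all $\varepsilon>0$, the set of $k$ with $|\mu(C\cap T^{-r_k}C')-\mu(C)\mu(C')|>\varepsilon$ has upper Banach density zero.

\begin{theorem}\label{th2}
Let $T$ be an automorphism of a standard probability space and $(n_k)$ a sequence of integers. Suppose that for each $\ell\ge1$ there are positive integers $\lambda_\ell,\lambda'_\ell$ such that $T$ is mixing in density along $(\lambda'_\ell n_{k+\ell}-\lambda_\ell n_k)_k$. If $\mu(A)\mu(B)>0$, there is $\eta>0$ such that $\{k\,;\,\mu(A\cap T^{-n_k}B)>\eta\}$ has bounded gaps.
\end{theorem}

Since $q$ is arbitrary, Grivaux's hypothesis $n_{k+1}/n_k\to\infty$ cannot be replaced by any fixed lower bound on the ratios. We also obtain:

\begin{corollary}\label{cor}
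Let $q\ge2$, $P\in\Z[x]$ and $n_k=q^k+P(k)$.
\begin{enumerate}
\item The set $\{n_k\}\cap\N$ is non-recurrent for some weakly mixing system if and only if $P$ is constant.
\item Suppose $P$ is not constant. If a bounded operator $T$ on a separable Banach space is weakly mixing for a Borel probability measure of full support, then $\{T^{n_k}x\,;\,n_k>0\}$ is dense for almost every $x$.
\end{enumerate}
\end{corollary}

Theorem \ref{th1} is incompatible with Theorem 6.1 and Corollary 6.2 of the arXiv version of \cite{Gr}. We locate the error in that proof in Section 6.

The set $\{2^k+k\}$ appears in the work of Badea and Grivaux \cite{BG} as an example of a Kazhdan set, and our starting point is the same: $2n_k-n_{k+1}=k-1$. But the spectral measure of $\one_A$ alone cannot give recurrence. For instance the Riesz product $\prod_k(1-\cos2\pi(4^k+k)t)$ is a continuous measure whose coefficients at $4^k+k$ equal $-1/2$, exactly as a non-returning set of measure $1/3$ would require.

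Here is the plan of the argument. From a non-returning set we build a stationary process on an infinite-dimensional lattice, in which a move in any one direction imitates $T^{n_k}$. We measure how much information survives such a move. The main step shows that, up to negligible exceptions, this amount is the same in all directions. We then reveal the process along a martingale and bias only the part of each increment which the move destroys. This forces one vertex into a prescribed set without changing the law of its neighbour, and contradicts non-recurrence. The conditional independence arguments come from the theory of spreadable arrays \cite{K}, and Lemma \ref{orth} is the Cauchy--Schwarz argument for box norms \cite{Go}. The biasing is inspired by online tampering with martingales \cite{MM} and by reverse hypercontractivity \cite{MOS}.

The paper is organized as follows. Section 2 constructs the process. Section 3 proves the main step, Proposition \ref{main}. Theorem \ref{th2} is proved in Section 4, and Theorem \ref{th1} and Corollary \ref{cor} in Section 5. Section 6 contains some remarks.

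\section{A limit process and its profiles}

Throughout Sections 2 to 4 we suppose that the hypothesis of Theorem \ref{th2} holds and that its conclusion fails. All functions are real-valued.

\subsection{The process}
The hypothesis implies ergodicity, so $A_0=A\cap T^{-j}B$ has positive measure for some $j$. Replacing $n_k$ by $n_k-j$, which preserves the hypothesis, we may assume that the conclusion fails for the pair $(A_0,A_0)$. Then $\mu(A_0\cap T^{-n_k}A_0)$ is arbitrarily small on arbitrarily long intervals of $k$. Hence there is an ultrafilter $p$, lying in a minimal closed shift-invariant subset of $\beta\N$, such that
$$\lim_{k\to p}\mu(A_0\cap T^{-n_{k+L}}A_0)=0\qquad\text{for all }L\ge0.$$
Minimality has two consequences. Members of $p$ are piecewise syndetic, so they have positive upper Banach density. Also, if $\phi$ is a bounded sequence and $\lim_{k\to p}\phi(k+L)=0$ for all large $L$, then this holds for all $L\ge0$.

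Let $G=\bigoplus_{L\ge0}\Z s_L$, and call the elements $\pm s_L$ \emph{steps}. Define homomorphisms $\pi_k:G\to\Z$ by $\pi_k(s_L)=n_{k+L}$, and let $J_gf$ be the weak limit of $f\circ T^{\pi_k(g)}$ along $p$. Call the elements
$R=\pm(\lambda'_\ell s_{L+\ell}-\lambda_\ell s_L)$
\emph{relations}. By hypothesis $J_Rf=\int f\,d\mu$.

Two sets $C,C'$ are \emph{separated} if $\int_CJ_g\one_{C'}\,d\mu=0$ for all steps $g$. This notion is symmetric, and $A_0$ is separated from itself. We now redefine $A$ as the largest set separated from $A_0$, and $B$ as the largest set separated from $A$. Both contain $A_0$, and each is the largest set separated from the other. By minimality of $p$, for every $L_0$,
\begin{equation}\label{closed}
A=\bigcap_{L\ge L_0}\{J_{s_L}\one_B=J_{-s_L}\one_B=0\},
\end{equation}
and the same holds with $A$ and $B$ exchanged.

Let $I=\omega_1\times\mathbb Q$, ordered lexicographically. Its elements are called \emph{directions}. Bounded open intervals of $I$ are order-isomorphic to $\mathbb Q$, initial segments $(-\infty,a)$ are countable, and countable subsets are bounded above. Put $\Gamma=\bigoplus_{h\in I}G$, and let $g^h\in\Gamma$ have $g$ in coordinate $h$ and $0$ elsewhere. If $\gamma_1,\dots,\gamma_r$ are supported on $h_1<\dots<h_t$, set
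$$\E\prod_jf_j(x_{\gamma_j})=\lim_{k_1\to p}\cdots\lim_{k_t\to p}\int\prod_jf_j\bigl(T^{\sum_i\pi_{k_i}(\gamma_j(h_i))}x\bigr)\,d\mu(x).$$
Taking weak$^*$ limits in a compact metric model, we get a process $(x_\gamma)_{\gamma\in\Gamma}$. Each $x_\gamma$ has law $\mu$, so the formula holds for bounded Borel $f_j$.

From now on we use only the factor $\omega_\gamma=(\one_A(x_\gamma),\one_B(x_\gamma))$, and all $\sigma$-fields are generated by its coordinates. We write $\gamma\in A$ for $x_\gamma\in A$, and $\gamma u$ for the translate by $\gamma$ of a function $u$ of the process. The following properties hold.
\begin{itemize}
\item[(P1)] The law is invariant under translations and under increasing relabellings of directions (\emph{spreadability}).
\item[(P2)] If $u,v$ involve only directions smaller than $h$ and $R$ is a relation, then $\E[u\cdot R^hv]=\E u\,\E v$.
\item[(P3)] Let $m_i$ be distinct directions and $g_i$ steps, each $\pm s_L$ with $L\ge L_0$ occurring infinitely often. Almost surely, $0\in A$ if and only if $g_i^{m_i}\notin B$ for all $i$. The same holds with $A,B$ exchanged.
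\end{itemize}
The first two follow from the defining formula. For (P3), the formula shows that averages of $\one_B(x_{g^m})$ over distinct $m$ converge in $L^2$ to $J_g\one_B(x_0)$, and that $\PP(0\in A,\,g^m\in B)=0$ for every step $g$. Then use \eqref{closed}.

\subsection{Hyperplanes and frames}
For $Z\subset\Gamma$ let $\F(Z)=\sigma(\omega_\gamma;\gamma\in Z)$. For $\Lambda\subset I$ let $\Gamma_\Lambda$ consist of the elements supported in $\Lambda$. Put $\Gamma_a=\Gamma_{(-\infty,a)}$ and $\F_a=\F(\Gamma_a)$, and for $h\ge a$ put $\F_{a,h}=\F(\Gamma_{(-\infty,a)\cup\{h\}})$. An $\F_a$-measurable function is said to have \emph{level} $a$. Every function has a level. The \emph{hyperplanes} are the sets $H(h,g)=\{\gamma\,;\gamma(h)=g\}$. We write $\X_{h,g}=\F(H(h,g))$ and $\X_h=\X_{h,0}$.

Let $w$ be a cylinder function, and let $h'<h$ be so close to $h$ that $w$ involves no direction in $[h',h)$. The \emph{copy} $w^{h'}$ of $w$ in $H(h,g)$ is obtained by replacing each index $\gamma$ by the index with $g$ in coordinate $h$, $\gamma(h)-g$ in coordinate $h'$, and the same other coordinates.

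By (P1), distinct copies have constant inner products. So their averages converge in $L^2$, to a limit independent of the sequence of $h'$ used. For a cylinder function $y\in L^2(\X_{h,g})$ we have $\E[wy]=\E[w^{h'}y]$ when $h'$ is close to $h$. Therefore
\begin{equation}\label{copy}
\E[w|\X_{h,g}]=\lim_n\frac1n\sum_{i\le n}w^{h'_i},\qquad \|\E[w|\X_{h,g}]\|_{L^2}^2=\E[w\,w^{h'}].
\end{equation}

\begin{lemma}\label{ci}
Let $\mathcal L$ be the lattice of sets generated by $\varnothing$, $\Gamma$ and finitely many hyperplanes in distinct directions, and let $Z'\in\mathcal L$. Then $\E[\,\cdot\,|\F(Z')]$ maps $L^2(\F(Z))$ into $L^2(\F(Z\cap Z'))$ in each of the following cases:
\begin{enumerate}
\item $Z\in\mathcal L$;
\item $Z=\Gamma_\Lambda$, where $\Lambda$ contains the directions of the hyperplanes and equals $(-\infty,a)$ or $(-\infty,a)\cup\{h\}$.
\end{enumerate}
In particular the conditional expectations on the $\F(Z)$, $Z\in\mathcal L$, commute.
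\end{lemma}

\begin{proof}
Suppose first that $\Lambda$ contains each of these directions together with a left neighbourhood of it. Sets in the lattice generated by $\mathcal L$ and $\Gamma_\Lambda$ are stable under taking copies. So \eqref{copy} proves the assertion for every such $Z$ when $Z'$ is a hyperplane, and hence when it is an intersection of hyperplanes.

In general write $Z'=Z'_1\cup\dots\cup Z'_s$, a union of such intersections. Apply the previous case to $Z\cup Z'_1\cup\dots\cup Z'_{i-1}$ and $Z'_i$. It shows that for $u\in L^2(\F(Z))$, the conditional expectation of $u$ on $\F((Z\cap Z')\cup Z'_1\cup\dots\cup Z'_i)$ does not depend on $i\in\{0,\dots,s\}$, as required.

There remains the case $\Lambda=(-\infty,a)\cup\{h\}$ with $h$ one of the directions. A cylinder function $u\in L^2(\F_{a,h})$ is covered by what precedes, with $(-\infty,h]$ in place of $\Lambda$. Some order isomorphism from $(-\infty,h]$ onto $\Lambda$ fixes the directions of $u$ and of the hyperplanes. So the projections of $u$ on $\F(Z'\cap\Gamma_{(-\infty,h]})$ and on the smaller $\F(Z'\cap\Gamma_\Lambda)$ have the same norm, and coincide.
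\end{proof}

An $\F_{a,h}$-measurable function $w(h)$ has a version $w(m)$ for each $m\ge a$, by relabelling. Lemma \ref{ci} gives $\E[w(h)|\X_h]=\E[w(h)|\F_a]$. Thus \emph{the variables $w(m)$, $m\ge a$, are conditionally independent and identically distributed given $\F_a$}.

A \emph{frame} of level $a$ is a $\sigma$-field $\Y=\F(Y)$, where $Y$ is a finite, possibly empty, union of hyperplanes in distinct directions smaller than $a$. Given such a frame, and $h\ge a$, put
$$E_{h,g}=\E[\,\cdot\,|\Y\vee\X_{h,g}],\qquad \HH=\{u\in L^2(\F_a)\,;\,\E[u|\Y]=0\},$$
and let $\tH$ be the closed span of $L^\infty(\Y)\cdot\HH$. By Lemma \ref{ci}, $E_{h,g}$ acts on each translate $g'^h\tH$ as the orthogonal projection onto $g^h\tH$. For $m\ne h$, the operator $E_{m,g'}$ commutes with $E_{h,g}$ and with translations in the direction $h$.

\begin{lemma}\label{orth}
If $R$ is a relation, then $\tH\perp R^h\tH$.
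\end{lemma}

\begin{proof}
Let $u,v$ be cylinder functions of level $a$. Let $y_1,\dots,y_r$ be cylinder functions on the $r$ hyperplanes of $Y$. Assume all are bounded by $1$. Eliminate $y_1,\dots,y_r$ in turn by Cauchy--Schwarz and \eqref{copy}; copies of a later $y_i$ remain on its hyperplane. With (P2) this gives
$$|\E[u\cdot R^hv\cdot y_1\cdots y_r]|^{2^r}\le\E[u^*\cdot R^hv^*]=\E u^*\,\E v^*,$$
where $u^*$ and $v^*$ are products of $2^r$ copies of $u$ and of $v$, all of level $a$. Every factor of $u^*$ other than $u$ is $\Y$-measurable, so $|\E u^*|\le\|\E[u|\Y]\|_{L^1}$. The resulting inequality extends by approximation to all bounded $u,v$ of level $a$, and the lemma follows.
\end{proof}

\subsection{Profiles}
With the inner product $\langle u,v\rangle=\E[uv|\Y]$, the space $\HH$ consists of the square-integrable sections of a field of separable Hilbert spaces over $\Y\cap\F_a$. The space $\tH$ is its pull-back to $\Y$. The operators
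$$K_g(h)=E_{h,0}E_{h,g}$$
act fibrewise on $\tH$ as positive contractions, with $\F_{a,h}$-measurable matrix coefficients. Given $\F_a$, the families $(K_g(h))_{g\in G}$ for different $h$ are i.i.d.\ and commute with each other. So all operators in the support of their law commute.

The spectral theorem, in its measurable form, now provides $\F_{a,h}$-measurable functions $\tau_\sigma(h,g)\in[0,1]$, jointly measurable in $\sigma\in[0,1]$, and for each $u\in\tH$ a density $|u|_\sigma^2$, such that
$$\langle\Phi(K_{g_1}(h_1),K_{g_2}(h_2),\dots)u,u\rangle=\int_0^1\Phi(\tau_\sigma(h_1,g_1),\tau_\sigma(h_2,g_2),\dots)\,|u|^2_\sigma\,d\sigma$$
for bounded Borel $\Phi$. The density has level $a$ when $u\in\HH$. We choose the parameter so that Lebesgue measure represents the maximal spectral type of each non-zero fibre, and put $\tau_\sigma=0$ where the fibre is zero.

We call the $\tau_\sigma$ the \emph{profiles} of the frame at level $a$. We discard a null set of $\sigma$ so that the next two lemmas hold for all of them. At a given point, a profile $\tau$ is \emph{constant at $g$} if $\tau(h,g)$ is degenerate under $\PP(\cdot|\F_a)$, and \emph{constant} if this holds for all $g$. It \emph{sees} $g$ if $\PP(\tau(h,g)>0|\F_a)>0$. These are events of level $a$.

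\begin{lemma}\label{gap}
Let $(e,e')=\pm(s_L,s_{L+\ell})$ and $\varepsilon_\ell=(\lambda_\ell+\lambda_\ell')^{-2}$. Almost surely, one of $\tau(h,e)$ and $\tau(h,e')$ is smaller than $1-\varepsilon_\ell$ with positive probability given $\F_a$.
\end{lemma}

\begin{proof}
Take distinct directions $m_i,m_i'>h$. Let $\Pi$ be the joint spectral projection of $L^2$ on which all the commuting operators $E_{m_i,0}E_{m_i,e}E_{m_i,0}$ and $E_{m'_i,0}E_{m'_i,e'}E_{m'_i,0}$ are at least $1-\varepsilon_\ell$. On $\tH$ it corresponds to the profiles violating the lemma. Hence for $u\in\Pi\tH$ and $g\in\{e,e'\}$,
$$\|u-E_{h,g}u\|\le\sqrt{\varepsilon_\ell}\,\|u\|.$$
Now $\Pi$ commutes with $E_{h,g}$ and with translations in the direction $h$, so $E_{h,g}u\in g^h\Pi\tH$ and the estimate can be iterated. Thus $u$ is within $\lambda_\ell\sqrt{\varepsilon_\ell}\|u\|$ of $(\lambda_\ell e)^h\tH$ and within $\lambda'_\ell\sqrt{\varepsilon_\ell}\|u\|$ of $(\lambda'_\ell e')^h\tH$. These spaces are orthogonal by Lemma \ref{orth}. So $\|u\|^2\le(\lambda_\ell^2+\lambda_\ell'^2)\varepsilon_\ell\|u\|^2$, and $u=0$.
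\end{proof}

\begin{lemma}\label{self}
Let $a\le h<m$. For $u\in\HH$, the function $E_{h,g}E_{m,g'}u$ is measurable for $\X_h\vee\X_{m,g'}$. So is $\tau(h,g)\one_{\{\tau(m,g')>0\}}$, for every profile $\tau$.
\end{lemma}

\begin{proof}
By Lemma \ref{ci}, $E_{m,g'}u$ is a limit of sums of products $yw$, with $y$ measurable for $\Y\cap\X_h$ and $w$ for $\X_{m,g'}$. Both $E_{h,g}$ and $\E[\,\cdot\,|\Y]$ are linear over such $y$ and preserve $\X_{m,g'}$-measurability. This proves the first assertion. It also shows that for $u,v\in\HH$,
$$\langle K_g(h)K_{g'}(m)u,v\rangle=\E[E_{h,g}E_{m,g'}u\cdot E_{m,g'}v\,|\Y]$$
is $\X_h\vee\X_{m,g'}$-measurable. The diagonalization has level $a$, so $\tau_\sigma(h,g)\tau_\sigma(m,g')$ is measurable for the same $\sigma$-field, for almost every $\sigma$. Finally $\tau_\sigma(m,g')$ is $\X_h$-measurable.
\end{proof}

\section{Constancy of the profiles}

The aim of this section is the following statement. It is the only place where the maximality of $A$ and $B$ is used.

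\begin{proposition}\label{main}
For every frame and level, almost surely, a profile which sees two distinct steps $s_L$ and $s_{L'}$ is constant.
\end{proposition}

We suppose that this fails for $e=s_L$ and $e'=s_{L+\ell}$. We will find a non-trivial random set of directions which is independent of what is seen in those directions, and then show that it is also determined by what is seen there.

\subsection{A maximal pattern}
A \emph{pattern} of level $a$ is an $\F_{a,h}$-measurable random subset $V(h)$ of $G$, together with its versions $V(m)$, $m\ge a$. If two patterns of level $a$ agree on a given infinite sequence of directions, then almost surely they agree at any direction $m\ge a$. This event has level $a$ and is denoted by $\{V=V'\}$.

Let $\Y$ be a frame one of whose hyperplanes is $H(j,0)$ with $j\ge a$. Then $V(m)$ is $\Y$-measurable for $m>j$. A function $u$ is \emph{carried by $V$ over $\Y$} if
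$$E_{m,g}u=u\quad\text{on }\{g\in V(m)\}$$
for all $g$ and all large $m$. By spreadability this then holds for all $m$ from the level of $u$ and $\Y$ onwards. If $\Y'$ is obtained by adding hyperplanes to $\Y$, then $u$ is carried over $\Y'$, and $\E[u|\Y']$ is carried over $\Y$ by Lemma \ref{ci}.

We say that $V$ is \emph{closed} if bounded functions of $V(j)$ are carried by $V$ over $\X_j$. By Lemma \ref{self}, the pattern $\{g\,;\tau(h,g)>0\}$ of a profile is closed and carries each $\tau(j,g)$.

\begin{lemma}\label{max}
There are a closed pattern $V$ of some level $a_0$, a step $e_*$ and an integer $L_0$ such that $W=\{V\ne\varnothing\}$ has level $a_0$ and positive probability, and on $W$:
\begin{itemize}
\item[(a)] $0<\PP(e_*\in V(h)|\F_{a_0})<1$;
\item[(b)] $\PP(g\notin V(h)|\F_{a_0})>0$ for all $g=\pm s_L$ with $L\ge L_0$;
\item[(c)] if $u$ is carried by $V$ over $\Y$ and $\E[u|\Y]=0$, then $E_{m,g}u=\one_{\{g\in V(m)\}}u$ for all $g$ and all large $m$.
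\end{itemize}
\end{lemma}

\begin{proof}
Call a profile \emph{good} at a point if it is not constant and sees $e$ and $e'$. Call a finite set $F\subset G$ \emph{realized} if, for some frame of some level $a$ and directions $a\le h<m<m'$, there is a non-zero $u\in\bigcap_{g\in F}g^h\tH$ with $E_{m,e}u=E_{m',e'}u=u$. Translates of realized sets are realized. We claim that for $0\in F$:
\begin{quote}
$F$ is realized if and only if some profile is, with positive probability, good and positive at $(h,g)$ for all $g\in F$.
\end{quote}
If $F$ is realized, the spectral density of $u$ and Fubini's theorem give a profile such that, with positive probability, $\tau(m,e)=\tau(m',e')=1$ and $\tau(h,g)=1$ for all $g\in F$. By Lemma \ref{gap} it is not constant on this event.

Conversely, let $\tau$ be as in the claim, with pattern $V^0$. Choose $g_0$ at which it fails to be constant on a part of the stated event of positive probability. Over the frame $\X_j$, and with $j<h<m<m'$, take
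$$u=\bigl(\tau(j,g_0)-\E[\tau(j,g_0)|\X_j]\bigr)\,\one_{\{F\subset V^0(h),\ e\in V^0(m),\ e'\in V^0(m')\}}.$$
It is non-zero by conditional independence, and has the required properties by Lemma \ref{self}.

By our assumption $\{0\}$ is realized. By Lemma \ref{orth}, the set $\{0,e,\dots,\lambda_\ell e\}\cup\{e',\dots,\lambda'_\ell e'\}$ is not. Adding its points one at a time and translating, we find a realized $F\ni0$ and $e_*\in\{e,e'\}$ such that $F\cup\{e_*\}$ is not realized.

Take a profile given by the claim for $F$, with pattern $V^0$. Let $W$ be the event on which it is good and $\{F\subset V^0(h)\}$ has positive conditional probability. Consider all closed patterns $V\supset V^0$, of any level, such that
$$e_*\notin V(h)\quad\text{almost surely on }W\cap\{F\subset V^0(h)\}.$$
By the claim, $V^0$ is one of them. The family is stable under increasing countable unions, because countable sets of levels are bounded. Maximizing $\sum_gc_g\PP(g\in V(h))$ along an increasing sequence, with fixed positive summable $c_g$, we obtain a maximal element $V$. It satisfies (a) on $W$.

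Let $u$ be as in (c), and consider the profiles of its frame. For almost every $\sigma$, on $W_\sigma=W\cap\{|u|_\sigma>0\}$ we have $\tau_\sigma(m,g)=1$ whenever $g\in V(m)$. So $\tau_\sigma$ is good on $W_\sigma$, by Lemma \ref{gap}. The pattern equal to $\{\tau_\sigma>0\}$ on $W_\sigma$ and to $V$ elsewhere is closed and contains $V$. It belongs to our family since $F\cup\{e_*\}$ is not realized. By maximality it equals $V$. Thus $\tau_\sigma=\one_V$ on $W_\sigma$, which gives (c).

Apply this to $u=\one_{\{e_*\in V(j)\}}-\PP(e_*\in V(j)|\X_j)$, whose fibres over $W$ are non-zero. Then Lemma \ref{gap} shows that, at almost every point of $W$, at most one step of each sign belongs to $V(h)$ with conditional probability $1$. Shrink $W$ to obtain (b), and redefine $V$ as $\varnothing$ outside $W$. Since $0\in V$ on $W$, we have $W=\{V\neq\varnothing\}$.
\end{proof}

\subsection{Translates of the pattern}
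Fix $a>a_0$. For $\gamma$ in the countable group $\Gamma_a$ put $V_\gamma=\gamma V$. This pattern has a level $a_\gamma<a$, taken beyond $a_0$ and the support of $\gamma$. It satisfies Lemma \ref{max} on $\{V_\gamma\ne\varnothing\}$.

For $h>a$ and $g\in G$, let $g^hV_\gamma$ denote the family of translates $g^h(V_\gamma(m))$, including $m=h$. Equalities such as $V_\gamma=g^hV_{\gamma'}$ refer only to directions $m>h$. We say that $V_\gamma$ \emph{persists} at $(h,g)$ if $V_\gamma=g^hV_{\gamma'}$ for some $\gamma'\in\Gamma_a$.

\begin{lemma}\label{pers}
The following hold almost surely on $\{V_\gamma\ne\varnothing\}$.
\begin{enumerate}
\item Let $j\ge a_\gamma$, $j\ne h$. Where $V_\gamma$ does not persist at $(h,g)$, the set $V_\gamma(j)$ is conditionally independent of $\X_{h,g}$ given $\X_j$.
\item If $g\in V_\gamma(h)$, then $V_\gamma$ persists at $(h,g)$. Moreover $-g\in(g^hV_{\gamma'})(h)$ for every $\gamma'$ such that $V_\gamma=g^hV_{\gamma'}$.
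\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\kappa$ be a bounded function of $V_\gamma(j)$ minus its conditional expectation on $\X_j$, and let $v=\E[\kappa|\X_j\vee\X_{h,g}]$. Work with the frame $\X_j$, at a level beyond $h$ and $j$, and take an infinite sequence of directions $m_i$ beyond this level. Since $v$ is carried by $V_\gamma$, property (c) gives
$$K_{g'}(m_i)v=\one_{\{g'\in V_\gamma(m_i)\}}v\qquad\text{for all }i,g'.$$
By Lemma \ref{ci}, $v$ is a section of the subfield spanned by the $\X_{h,g}$-measurable elements of $\HH$. This subfield is invariant under the $K_{g'}(m_i)$, and on it the inner products and matrix coefficients are $\X_{h,g}$-measurable. A family of self-adjoint operators on a separable space has only countably many joint eigenvalues. Hence, almost surely on $\{\langle v,v\rangle>0\}$, the sequence $U=(V_\gamma(m_i))_i$ is an atom of its conditional law given $\X_{h,g}$.

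Consider the copies $U^{h'}=g^h(-g)^{h'}U$, with $h'$ running through an increasing sequence in $(a_\gamma,a)$. Followed by $U$, they form a spreadable sequence. By the de Finetti--Ryll-Nardzewski theorem \cite{K}, this sequence is conditionally i.i.d.\ given the limit of its empirical measures. By \eqref{copy} that limit is the conditional law of $U$ given $\X_{h,g}$. So, where $U$ is an atom, it equals some $U^{h'}$. This says that $V_\gamma=g^hV_{\gamma'}$ with $\gamma'=\gamma-g^{h'}$.

(2) Choose $j<a$ beyond $a_\gamma$, and let $\kappa$ be the centred indicator of $\{e_*\in V_\gamma(j)\}$. On $\{g\in V_\gamma(h)\}$ we have $v=\kappa$, and $\langle\kappa,\kappa\rangle>0$ by (a). So $V_\gamma$ persists.

Given $\gamma'$, choose $j$ beyond $a_{\gamma'}$ too. Multiply $\kappa$ by the indicator of the $\X_j$-measurable event $\{g\in V_\gamma(h),\,V_\gamma=g^hV_{\gamma'}\}$, and translate by $(-g)^h$. At level $a$ we obtain $u\in\tH$ with
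$$K_{-g}(h)u=u,\qquad K_{g'}(m)u=\one_{\{g'\in V_{\gamma'}(m)\}}u\quad(m>h,\ g'\in G).$$
The profiles charged by $u$ agree with $\one_{V_{\gamma'}}$ at infinitely many directions, hence also at $h$. Therefore $-g\in V_{\gamma'}(h)$ wherever $\langle u,u\rangle>0$. Translating back proves (2).
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Fix $b>a$ and directions $m_1>m_2>\cdots$, all larger than $b$. Fix steps $g_i$ among which each $\pm s_L$, $L\ge L_0$, occurs infinitely often. For a pattern $V'$, the $i$th \emph{observation} $O_i$ consists of the set $V'(m_i)$ together with, if $g_i\notin V'(m_i)$, the restriction of $\omega$ to $H(m_i,g_i)$. Put $\rho(V')=(O_i)_{i\ge1}$.

\begin{fact}\label{indep}
Let $a_\gamma\le h<b$. On $\{V_\gamma\ne\varnothing\}$, the set $V_\gamma(h)$ is conditionally independent of $\rho(V_\gamma)$ given $\X_h$.
\end{fact}

\begin{proof}
The sets $V_\gamma(m_i)$ are $\X_h$-measurable. Let $\kappa$ be a bounded function of $V_\gamma(h)$. Add finitely many of the hyperplanes $H(m_i,g_i)$ to the frame $\X_h$, one at a time, in increasing order of direction. If $\Y$ is the current frame, then $\kappa-\E[\kappa|\Y]$ is carried by $V_\gamma$ over $\Y$. By (c), adding $H(m_i,g_i)$ does not change $\E[\kappa|\Y]$ on $\{g_i\notin V_\gamma(m_i)\}$. This proves the assertion for finitely many observations, and hence for all of them.
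\end{proof}

\begin{lemma}\label{det}
On $W$, every $\omega_\gamma$ with $\gamma\in\Gamma_a$ is a function of $\rho(V)$.
\end{lemma}

\begin{proof}
Let $\xi$ be a random element of $\Gamma_a$, independent of $\omega$ and charging every point. Let $\PP'$ be the law of $(\omega,\xi)$ conditioned on $V_\xi\ne\varnothing$, and write $\rho=\rho(V_\xi)$. Let $\widehat A$ be the set of values of $\rho$ at which $\PP'(0\in A|\rho)>0$. We may choose it so that, for every value in $\widehat A$, none of the observed vertices $g_i^{m_i}$ lies in $B$. We will prove that
\begin{equation}\label{hull}
\PP'(\rho\in\widehat A,\ g^h\in B)=0\qquad(a<h<b,\quad g=\pm s_L,\ L\ge L_0).
\end{equation}
By (P3) this gives $\{0\in A\}=\{\rho\in\widehat A\}$ almost surely. The same argument applies to $B$. Restricting to $\xi=-\gamma$ and translating by $\gamma$ then proves the lemma.

\emph{Step 1: the part of \eqref{hull} where $g\notin V_\xi(h)$ is null.} Let $O_*$ be the observation of $V_\xi$ associated with $(h,g)$. When $g_{n+1}=g$, an order automorphism of $I$ supported in $(a,m_n)$ sends $m_{n+1}$ to $h$. So
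$$\PP'(0\in A|O_1,\dots,O_n,O_*)\quad\text{and}\quad\PP'(0\in A|O_1,\dots,O_{n+1})$$
have the same $L^2$ norm. By martingale convergence, $\PP'(0\in A|\rho,O_*)=\PP'(0\in A|\rho)$. The event $\{g\notin V_\xi(h),\,g^h\in B\}$ is determined by $O_*$. If it met $\{\rho\in\widehat A\}$ with positive probability, it would therefore meet $\{0\in A\}$ with positive probability, which is impossible.

\emph{Step 2.} Suppose that \eqref{hull} fails. By Step 1 and Lemma \ref{pers}(2), for some $\gamma'$ the pattern $V'=g^hV_{\gamma'}$ satisfies
$$V'\ne\varnothing,\qquad\rho(V')\in\widehat A,\qquad g^h\in B$$
with positive probability. This event is determined by $\X_{h,g}$ and $\rho(V')$. By the translates of Fact \ref{indep} and of (b), its intersection $\Omega$ with $\{-g\notin V'(h)\}$ still has positive probability.

On the part of $\Omega$ where $V'=V_\gamma$ for some $\gamma$, Lemma \ref{pers}(2) gives $g\notin V_\gamma(h)$. This part is null by Step 1. So $\Omega$ is almost surely contained in the level $b$ event that $V'$ is non-empty and equals no $V_\gamma$. On that event, by the translate of Lemma \ref{pers}(1), $V'(m_i)$ is conditionally independent of $\X_h$ given $\X_{m_i}$.

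On $\Omega$ we have $0\notin A$, because $g^h\in B$. By (P3) there is a step $g'=\pm s_L$, $L\ge L_0$, with $\PP(g'^{m}\in B|\F_b)>0$. The vertex $g'^m$ lies in $H(h,0)$. So the independence just obtained, and (b), give
$$\PP(g'^{m}\in B,\ g'\notin V'(m)\,|\,\F_b)>0.$$
These events are conditionally i.i.d.\ in $m$, so one of them occurs at some $m_i$ with $g_i=g'$. Then an observed vertex lies in $B$, contradicting $\rho(V')\in\widehat A$.
\end{proof}

Take $a_0<h<a$. The event $\{e_*\in V(h)\}$ has level $a$, so on $W$ it is determined by $\rho(V)$, by Lemma \ref{det}. By Fact \ref{indep} it is conditionally independent of $\rho(V)$ given $\X_h$. Its conditional probability is therefore $0$ or $1$ on $W$, contrary to (a). Proposition \ref{main} is proved.

\section{Proof of Theorem \ref{th2}}

\subsection{Fine chains}
We use chains $\varnothing=Z_0\subset\dots\subset Z_N=\Gamma$, equipped with frames $\Y_k=\F(Y_k)$ such that $Y_k\cap Z_k=Z_{k-1}$. The trivial chain has $N=1$ and $Y_1=\varnothing$. A chain is \emph{refined} by a hyperplane $H$ in a new direction by inserting $Z_{k-1}\cup(Z_k\cap H)$ in the $k$th link, for every $k$. The two new links receive the sets $Y_k$ and $Y_k\cup H$. All our chains come from the trivial one by finitely many refinements, and $a$ denotes a level beyond the directions used.

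Fix $\eta>0$ and put
$$f=\eta+\one_{\{0\in B\}},\qquad\A_k=\F(Z_k),\qquad\alpha_k=\E[f|\A_k],\qquad d_k=\alpha_k-\alpha_{k-1}.$$
By Lemma \ref{ci}, $\E[u|\Y_k]=\E[u|\A_{k-1}]$ for $u\in L^2(\A_k)$. Also $d_k$ belongs to the space $\HH$ of the frame $\Y_k$, whose operators $E_{h,g}$ commute with $\E[\,\cdot\,|\A_k]$. Unless stated otherwise, operators applied in the $k$th link are those of this frame. We often drop the index $k$ and write
$$\|u\|_r=\Bigl(\sum_k\E|u_k|^r\Bigr)^{1/r}.$$
Thus $|d|\le1$ and $\|d\|_2\le1$.

Refining by $H(h,g)$ splits $d$ into $E_{h,g}d$ and $d-E_{h,g}d$. Refining again by $H(m,g')$ splits $d$ into four increments $\delta_1,\dots,\delta_4$, with $\delta_1=E_{h,g}E_{m,g'}d$. The chain is \emph{$\theta$-fine} if $\|\delta_i\delta_j\|_2\le\theta$ for all $i\ne j$, all distinct $h,m\ge a$ in either order, and all steps $g,g'$.

\begin{lemma}\label{fine}
For every $\theta>0$ there is a $\theta$-fine chain.
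\end{lemma}

\begin{proof}
Otherwise there is an infinite sequence of successive double refinements, each violating the inequality. Together they define a bounded martingale on a countable ordered set. By the upcrossing inequality, for each $c>0$ the number of disjoint links with increment larger than $c$ in modulus is almost surely bounded. Take a largest such family. At a sufficiently late stage no link can contain two such sublinks, since this would give a larger family.

Hence the maximum over $k$ of the second largest of $|\delta_1|,\dots,|\delta_4|$ tends to $0$ almost surely. The quadratic variations of a bounded martingale are bounded in $L^2$. It follows that $\|\delta_i\delta_j\|_2\to0$, a contradiction.
\end{proof}

Proposition \ref{main} now controls large jumps. Put $v_L=E_{h,s_L}d-\E[E_{h,s_L}d|\X_h]$.

\begin{lemma}\label{jump}
For fixed $M$ and $\theta$-fine chains, $\sum_{L<M}\|v_L\|_4^4\le8+o(1)$ as $\theta\to0$.
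\end{lemma}

\begin{proof}
Let $L\ne L'$ be smaller than $M$. Take $h<m<m'$, with respective steps $s_L,s_L,s_{L'}$. Write $d_h,d_m,d_{hm},\dots$ for the images of $d$ under the corresponding projections and their products. These are martingale increments of $f$, so they are bounded by $1$.

Put $y=d_h-d_{hm}$ and $z=d_m-d_{hm}$. By fineness, $y\,d_{hm}$, $y(d-d_h)$ and $z(d-d_m)$ are $O(\theta)$ in $\|\cdot\|_2$. Hence so is
$$yz(y-z)=yz(d-d_m)-yz(d-d_h).$$
By Lemma \ref{ci}, $y$ and $z$ are conditionally independent and centred given $\F(Z_{k-1}\cup(Z_k\cap H(h,s_L)\cap H(m,s_L)))$. Therefore $2\|yz\|_2^2=-\sum_k\E[yz(y-z)^2]=O(\theta)$. As $d_m=d_{hm}+z$, we get
\begin{equation}\label{small}
\|d_m(d_h-d_{hm})\|_2=o(1),
\end{equation}
and likewise for $m'$.

By Proposition \ref{main}, a profile either is constant or fails to see one of $s_L,s_{L'}$. In both cases, using Lemma \ref{gap} in the first, $\tau(m,s_L)+\tau(m',s_{L'})\le2-c$ almost surely, where $c=\varepsilon_{|L-L'|}$. Apply this to $v_L$ \emph{over the frame $\X_h$}. By Lemma \ref{self}, $d_{hm}$ is $\X_h\vee\X_{m,s_L}$-measurable, and similarly for $d_{hm'}$. With $\nu_L=\E[v_L^2|\F_a]$ we obtain
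$$c\,\nu_L\le\E[(d_h-d_{hm})^2+(d_h-d_{hm'})^2\,|\X_h].$$
Multiply by $d_m^2d_{m'}^2$. This function is $\X_h$-measurable, and its conditional expectation on $\F_a$ is at least $\nu_L\nu_{L'}$. By \eqref{small}, $\sum_k\E[\nu_L^2\nu_{L'}]=o(1)$.

So the second largest of $\nu_0,\dots,\nu_{M-1}$ is $o(1)$ in $\|\cdot\|_3$. The largest is at most $1$. By H\"older's inequality,
$$\sum_{L<M}\sum_k\E[d^2v_L^2]=\sum_{L<M}\sum_k\E[d^2\nu_L]\le1+o(1).$$
Finally let $\beta=\min(|d_h|,|d-d_h|)$. Fineness gives $\|\beta\|_4=o(1)$, and $|d_h|\le|d|+\beta$. Hence $|v_L|\le2|d|+\beta+\E[\beta|\X_h]$, so that $\|v_L\|_4^4\le8\sum_k\E[d^2v_L^2]+o(1)$.
\end{proof}

\subsection{The choice of a step}
Fix $a\le h<m$. For a given $L$ write $E=E_{h,s_L}$, $K=K_{s_L}(h)$, and
$$\overline Ku=\E[E_{m,s_L}u|\X_m].$$
The operator $\overline K$ contracts every $L^r$ and commutes with $E$ and with $\E[\,\cdot\,|\A_k]$. On $\HH$ it has eigenvalues $\E[\tau(h,s_L)|\F_a]$, and $v_L=Ed-\overline Kd$.

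Let $\Pi_L$ be the projection of $\HH$ onto $\{u\,;Ku=\overline Ku\}$. It is the spectral projection of the profiles which are constant at $s_L$, and it commutes with $\overline K$ and with $\E[\,\cdot\,|\A_k]$. By Proposition \ref{main}, a profile which is not constant at $s_L$ sees no other $s_{L'}$. Thus
$$\sum_L\|(1-\Pi_L)d\|_2^2\le1.$$
By Lemma \ref{gap}, among $\ell$ consecutive steps $s_L$ there is at most one at which a given profile is constant and at least $1-c_\ell$, where $c_\ell=\min_{i\le\ell}\varepsilon_i$. So if $\ell$ divides $M$,
$$\frac1M\sum_{L<M}\|\overline K^r\Pi_Ld\|_2^2\le\frac1\ell+(1-c_\ell)^{2r}.$$

Fix $\varepsilon>0$, and choose $\ell$ and then $r$ so that the right-hand side is at most $\varepsilon^2/4$. Let $M\to\infty$ through multiples of $\ell$, taking $\theta$ small enough for each $M$. By Lemmas \ref{fine} and \ref{jump} and Markov's inequality, we obtain a sequence of chains and of indices $L$ along which
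\begin{equation}\label{choice}
\theta\to0,\qquad\|(1-\Pi_L)d\|_2\to0,\qquad\|v_L\|_4\to0,\qquad\|\overline K^r\Pi_Ld\|_2\le\varepsilon.
\end{equation}
Limits below are taken along this sequence, with $\eta$, $\varepsilon$ and $r$ fixed.

\subsection{A change of measure}
Put
$$w_k=\sum_{j<r}\overline K^j\Pi_Ld_k,\qquad d_k'=(1-K)w_k=(1-\overline K^r)\Pi_Ld_k,\qquad\alpha'_k=\alpha_0+\sum_{j\le k}d_j'.$$
Then $(\alpha'_k)$ is an $(\A_k)$-martingale of level $a$, and $\|\alpha'_N-\alpha_N\|_{L^2}\le\varepsilon+o(1)$ by \eqref{choice}. Let $t$ be the first $k$ such that
$$k=N,\quad\text{or}\quad|\alpha'_k-\alpha_k|>\eta/2,\quad\text{or}\quad\sum_{j\le k+1}\E[d_j^2|\A_{j-1}]>1/\varepsilon.$$
It is a stopping time of level $a$. The inequalities of Doob and Markov give $\PP(t<N)\le4\varepsilon^2/\eta^2+\varepsilon+o(1)$, so
\begin{equation}\label{close}
\E|\alpha'_t-f|\le2\varepsilon+4\varepsilon^2/\eta^2+o(1).
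\end{equation}
For $k\le t$ we have $\alpha'_{k-1}\ge\eta/2$, and we define
$$u_k=\frac{(1-E)w_k}{\alpha'_{k-1}},\qquad D=\prod_{k\le t}(1+u_k).$$

\begin{lemma}\label{dens}
We have $\E[D|\X_{h,s_L}]=1$ and $\E[D|\X_h]=\alpha'_t/\alpha_0$. Moreover $\E\max(-D,0)\to0$.
\end{lemma}

\begin{proof}
The product $D_{k-1}$ of the first $k-1$ factors and the event $\{k\le t\}$ are $\A_{k-1}$-measurable, hence $\Y_k$-measurable. Since $(1-E)w_k$ is orthogonal to $L^2(\Y_k\vee\X_{h,s_L})$, the first identity follows. For the second, condition first on $\Y_k\vee\X_h$, which turns $(1-E)w_k$ into $(1-K)w_k=d'_k$. On $\{k\le t\}$ we get
$$\E[D_k|\X_h]=\E[D_{k-1}|\X_h]\,(1+d'_k/\alpha'_{k-1}),$$
and the identity follows by induction.

Next, $\E[u_k|\A_{k-1}]=0$ and $\E[u_k^2|\A_{k-1}]\le4r^2\eta^{-2}\E[d_k^2|\A_{k-1}]$. By the definition of $t$,
$$\E D^2\le\exp(4r^2\eta^{-2}\varepsilon^{-1}).$$
So it suffices to prove that $\PP(D<0)\to0$. As $(1-E)\overline Kd=-(1-E)v_L$, we have
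$$(1-E)w=(d-Ed)-(1-E)\sum_{j<r}\overline K^j(1-\Pi_L)d-\sum_{1\le j<r}\overline K^{j-1}(1-E)v_L.$$
By \eqref{choice}, the last two terms tend to $0$ in $\|\cdot\|_2$ and $\|\cdot\|_4$ respectively. The first term is within $\beta=\min(|Ed|,|d-Ed|)$ of either $0$ or $d$, and $\|\beta\|_4\to0$.

Hence, with probability tending to $1$, for all $k$ simultaneously, $(1-E)w_k$ is within $\eta/2$ of $0$ or of $d_k$. Both $\alpha_{k-1}$ and $\alpha_{k-1}+d_k$ are at least $\eta$, and $\alpha'_{k-1}\ge\alpha_{k-1}-\eta/2$ for $k\le t$. On this event every factor $1+u_k$ is non-negative.
\end{proof}

Since $A$ and $B$ are separated, $s_L^h\in A$ implies $0\notin B$. Lemma \ref{dens} therefore yields
$$\mu(A)=\E[D\one_{\{s_L^h\in A\}}]\le\E[D\one_{\{0\notin B\}}]+o(1)\le\frac{\eta+\E|\alpha'_t-f|}{\mu(B)}+o(1).$$
By \eqref{close}, $\mu(A)\mu(B)\le\eta+2\varepsilon+4\varepsilon^2/\eta^2$. Letting $\varepsilon\to0$ and then $\eta\to0$ contradicts $\mu(A)\mu(B)>0$. Theorem \ref{th2} is proved.

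\section{Proofs of Theorem \ref{th1} and Corollary \ref{cor}}

Passing to the factor generated by $A$ and $B$ and to its natural extension, we may assume that $T$ is an automorphism of a standard probability space. For $\ell\ge1$,
$$r_k=n_{k+\ell}-q^\ell n_k=P(k+\ell)-q^\ell P(k)$$
is a non-constant integer polynomial in $k$. The spectral measure $\varsigma$ of a function of mean zero is continuous, so $s-t$ is irrational for $\varsigma\otimes\varsigma$-almost every $(s,t)$. By Weyl's theorem, which is uniform over intervals, and dominated convergence,
$$\sup_M\frac1N\sum_{k=M}^{M+N-1}|\widehat\varsigma(r_k)|^2\le\iint\sup_M\Bigl|\frac1N\sum_{k=M}^{M+N-1}e^{2i\pi r_k(s-t)}\Bigr|\,d\varsigma(s)\,d\varsigma(t)\longrightarrow0.$$
By polarization, $T$ is mixing in density along $(r_k)$. Theorem \ref{th2} applies, and Theorem \ref{th1} is proved.

In assertion (1) of Corollary \ref{cor}, the case of constant $P$ is \cite[Theorem 1.2]{Gr}, and the other case is Theorem \ref{th1}. For (2), let $U$ be a non-empty open set. Theorem \ref{th1}, applied to $U$ and the complement of $\bigcup_{n_k>0}T^{-n_k}U$, shows that this complement is null. Letting $U$ run through a countable base finishes the proof.

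\section{Some remarks}

\subsection{Further recurrent lacunary sets}
Mixing in density is unaffected by a bounded perturbation of $(r_k)$. So the conclusion of Theorem \ref{th1} also holds for $n_k=\lfloor c\vartheta^k\rfloor+P(k)$, where $c>0$, $\vartheta>1$ is rational and $P\in\Z[x]$ is not constant. It suffices to take $\lambda_\ell/\lambda'_\ell=\vartheta^\ell$ in Theorem \ref{th2}.

\subsection{Cutting and stacking}
Theorem 6.1 of the arXiv version of \cite{Gr} asserts that $\{n_k-1\}$ is non-recurrent for some weakly mixing system whenever $n_{k+1}=p_kn_k+r_k$ with $p_k\ge3$, $r_k\ge0$ and $\sum r_k/(p_kn_k)<\infty$. The sequence $n_k=3^k-k$, for which $p_k=3$ and $r_k=2k-1$, satisfies these conditions. By Theorem \ref{th1}, all its translates are recurrent for every weakly mixing system.

The proof in \cite{Gr} removes the last of the $p_k$ subtowers at each stage and bounds its measure by $1/(p_kn_k)$. That is the bound for a single level of the subtower. The whole subtower has measure comparable to $1/p_k$, so this step requires $\sum1/p_k<\infty$. Theorems 1.1 and 1.2 of \cite{Gr} do not depend on it. The question at the end of \cite{Gr}, about remainders $r_k$ of arbitrary sign, also has a negative answer, as $n_k=3^k+k$ shows.

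\end{document}
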